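\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Di}{{\mathcal D}^{1,2}(\R^N)}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Positivity of multipolar Schr\"odinger operators]{On the positivity of
Schr\"odinger operators with multipolar inverse-square potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Felli, Marchini, and Terracini characterized the masses for which the
poles of a multipolar inverse-square potential can be placed so as to make the
Schr\"odinger form positive definite. Their theorem is derived here directly from
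the one-pole Hardy inequality. The proof gives an explicit configuration, a
geometric progression on a half-line, and the optimal coercivity constant over all
configurations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{intro}

We consider Schr\"odinger operators whose potential is a finite sum of
inverse-square singularities:
\begin{equation}\label{eq:op}
-\Delta-V,\qquad V(x)=\sum_{i=1}^k\frac{\lambda_i}{|x-a_i|^2}.
\end{equation}
Here $N\geq3$, $k\geq1$, the \emph{masses} $\lambda_i$ are real numbers of either
sign, and the \emph{poles} $a_i$ are distinct points of $\R^N$.

Every term of $V$ scales like the Laplacian. Dilating a configuration therefore has
no effect on positivity, and only its shape matters. The physical background is
described in \cite{FMT}. Hardy inequalities with nonnegative multipolar weights,
valid for every position of the poles, can be found in \cite{BDE,CZ,DFP,HY}. Our
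concern is the extent to which well placed negative masses can compensate positive
ones.

Let $\Di$ be the completion of $C^\infty_{\rm c}(\R^N)$ in the norm
$\|u\|=\big(\int_{\R^N}|\nabla u|^2\,dx\big)^{1/2}$, and set
$$
Q(u):=\|u\|^2-\int_{\R^N}Vu^2\,dx,\qquad
\mu(V):=\inf_{u\in\Di\setminus\{0\}}\frac{Q(u)}{\|u\|^2}.
$$
The form $Q$ is called \emph{positive definite} if $\mu(V)>0$. For one pole the
matter is settled by Hardy's inequality \cite{HLP}:
\begin{equation}\label{eq:hardy}
H\int_{\R^N}\frac{u^2}{|x-a|^2}\,dx\leq\|u\|^2\quad
\text{for all }u\in\Di,\ a\in\R^N,\qquad H:=\frac{(N-2)^2}{4}.
\end{equation}
In particular $Q$ is continuous on $\Di$. We shall use two more classical facts:
the constant $H$ is optimal, and $C^\infty_{\rm c}(\R^N\setminus\{0\})$ is dense in
$\Di$. No other result is quoted in the proofs.

Adding up copies of \eqref{eq:hardy} shows that every configuration gives a
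positive definite form when $\sum_i\lambda_i^+<H$, see
\cite[Proposition 1.2]{FT}. If one is free to choose the poles, a much weaker
condition suffices.

\begin{Theorem}{\bf [\,Felli, Marchini, Terracini
\cite[Theorem 1.1]{FMT}\,]}\label{t:main}
Given $(\lambda_1,\dots,\lambda_k)\in\R^k$, one can choose distinct poles
$a_1,\dots,a_k$ making $Q$ positive definite if and only if
\begin{equation}\label{eq:cond}
\max_{1\leq i\leq k}\lambda_i<H\quad\text{and}\quad\sum_{i=1}^k\lambda_i<H.
\end{equation}
\end{Theorem}

The difficult half is sufficiency. In \cite{FMT} it is obtained by induction on $k$
from a Separation Theorem, which extends to inverse-square potentials the
localization of binding of Simon \cite{Simon} and Pinchover \cite{Pinchover}. That
theorem is reached in \cite[Sections 2--5]{FMT} through a positivity criterion of
Allegretto--Piepenbrink type, the existence of weighted ground states, their exact
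asymptotics at the poles and at infinity, a perturbation result at infinity, and a
gluing of supersolutions. The same scheme is followed in \cite{FMT2} for
anisotropic singularities and in \cite{FMO} for the fractional Laplacian. We know
of no other approach to Theorem \ref{t:main} in the literature.

The proof given here needs none of these tools. It solves no equation and involves
no compactness argument and no induction. It also yields a quantitative statement.
Put
$$
\Lambda:=\max\Big\{0,\lambda_1,\dots,\lambda_k,\sum_{i=1}^k\lambda_i\Big\},\qquad
M:=\sum_{i=1}^k|\lambda_i|,
$$
so that \eqref{eq:cond} reads $\Lambda<H$.

\begin{Theorem}\label{t:quant}
Label the masses so that $\lambda_1\leq\lambda_2\leq\dots\leq\lambda_k$.
\begin{itemize}
\item[$(i)$] If $e\in\R^N$ is a unit vector, $R\geq2$, and $a_i=R^{3i}e$ for all
$i$, then
$$
\mu(V)\geq1-\frac1H\Big(\Lambda+\frac{8M}{R}\Big)\Big(1+\frac{\pi^2}{4H\log^2R}\Big).
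$$
\item[$(ii)$] For every configuration of poles, $\mu(V)\leq1-\Lambda/H$.
\end{itemize}
Hence the supremum of $\mu(V)$ over all configurations equals $1-\Lambda/H$.
\end{Theorem}

The idea behind $(i)$ is that each length scale sees at most two poles. At distance
about $|a_j|$ from the origin, $a_1,\dots,a_{j-1}$ look like a single pole at $0$,
while $a_{j+1},\dots,a_k$ are too far away to matter. Two poles are handled by
\eqref{eq:hardy}. Moreover, the scales are far apart in the variable $\log|x|$, so
they can be decoupled at a cost which is a small multiple of $|x|^{-2}$. This cost
is again absorbed by \eqref{eq:hardy}.

Several ingredients come from earlier work. The increasing order of the masses, the
observation that two poles need only Hardy's inequality, and the scaling argument
for $(ii)$ are all in \cite{FMT} (see Lemma 1.2 and Section 6 there). The
decoupling is the IMS localization formula, see \cite{Sigal} and
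\cite[Theorem 3.2]{CFKS}. Cut-offs whose localization error is a small multiple of
$|x|^{-2}$ are familiar in few-body spectral theory, for instance from the work of
Vugal'ter and Zhislin \cite{VZ}. The closest use of the IMS formula is due to Bosi,
Dolbeault, and Esteban \cite{BDE}. They localize around each pole of a given
configuration and obtain multipolar inequalities with an $L^2$ remainder, that is,
lower bounds for the spectrum. Our contribution is to localize instead in concentric
shells matched to a geometric progression of poles, which leaves no such remainder.
The Separation Theorem and the other results of \cite{FMT} are neither used nor
reproved.

\medskip
Section \ref{sec:shells} contains two lemmas on functions supported in shells.
Both theorems are deduced from them in Section \ref{sec:proof}.

\medskip\noindent
{\bf Notation.}
\begin{itemize}
\item[-] $t^+=\max\{t,0\}$, and $\log$ is the natural logarithm.
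\item[-] For $R\geq2$ and $j\in\Z$, $A_j$ is the shell
$\{x\in\R^N:\ R^{3j-2}\leq|x|\leq R^{3j+2}\}$.
\end{itemize}

\section{Localization in spherical shells}\label{sec:shells}

We first split a function among the shells $A_j$ with little increase of energy.

\begin{Lemma}{\bf [\,Splitting\,]}\label{l:split}
For every $u\in C^\infty_{\rm c}(\R^N\setminus\{0\})$ there are functions
$u_j\in\Di$, $j\in\Z$, all but finitely many of them zero, such that $u_j$ vanishes
outside $A_j$ and
$$
\sum_ju_j^2=u^2,\qquad
\sum_j\|u_j\|^2\leq\Big(1+\frac{\pi^2}{4H\log^2R}\Big)\|u\|^2.
$$
\end{Lemma}

\begin{pf}
Let $\chi$ be the Lipschitz function equal to $1$ for $|t|\leq1$, to
$\sin(\pi|t|/2)$ for $1\leq|t|\leq2$, and to $0$ for $|t|\geq2$. Set
$$
\chi_j(x)=\chi\Big(\frac{\log|x|}{\log R}-3j\Big),\qquad u_j=\chi_ju.
$$
At any $x\neq0$, either one $\chi_j$ equals $1$ and the others vanish, or the only
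nonzero ones are $\chi_j=\sin\frac{\pi t}2$ and $\chi_{j+1}=-\cos\frac{\pi t}2$,
where $t=\frac{\log|x|}{\log R}-3j\in(1,2)$. Therefore
$$
\sum_j\chi_j^2=1\quad\text{and}\quad
\sum_j|\nabla\chi_j|^2\leq\frac{\pi^2}{4|x|^2\log^2R}\quad\text{a.e.}
$$
The first identity gives $\sum_ju_j^2=u^2$ and $\sum_j\chi_j\nabla\chi_j=0$, whence
$$
\sum_j|\nabla u_j|^2=|\nabla u|^2+u^2\sum_j|\nabla\chi_j|^2
\leq|\nabla u|^2+\frac{\pi^2}{4\log^2R}\,\frac{u^2}{|x|^2}\quad\text{a.e.}
$$
Integrate and apply \eqref{eq:hardy}.
\end{pf}

Inside one shell, the potential reduces to two poles up to a small error.

\begin{Lemma}{\bf [\,Reduction to two poles\,]}\label{l:two}
Let $\lambda_1\leq\dots\leq\lambda_k$ and $a_i=R^{3i}e$, with $|e|=1$ and $R\geq2$.
If $j\in\Z$ and $v\in\Di$ vanishes outside $A_j$, then
$$
\int_{\R^N}Vv^2\,dx\leq\frac1H\Big(\Lambda+\frac{8M}{R}\Big)\|v\|^2.
$$
\end{Lemma}

\begin{pf}
For integers $i\notin\{1,\dots,k\}$ put $\lambda_i=0$ and $a_i=R^{3i}e$, which does
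not change $V$. Let $\sigma_j=\sum_{i<j}\lambda_i$. If a partial sum of
$\lambda_1\leq\dots\leq\lambda_k$ is positive, then so are its last term and all
the later masses, and it is at most $\sum_{i=1}^k\lambda_i$. Thus
$\sigma_j\leq\Lambda$ for every $j$, and
\begin{equation}\label{eq:masses}
\sigma_j^++\lambda_j^+=\max\{0,\sigma_j,\lambda_j,\sigma_{j+1}\}\leq\Lambda.
\end{equation}
Let $x\in A_j$. We have $|a_i|\leq|x|/R$ for $i<j$ and $|a_i|\geq R|x|$ for $i>j$.
By the triangle inequality and $R-1\geq R/2$,
\begin{align*}
\bigg|\frac{|x|^2}{|x-a_i|^2}-1\bigg|&\leq\frac{R^2}{(R-1)^2}-1\leq\frac8R
&&\text{for }i<j,\\
\frac{|x|^2}{|x-a_i|^2}&\leq\frac1{(R-1)^2}\leq\frac8R&&\text{for }i>j.
\end{align*}
Consequently
$$
V(x)\leq\frac{\sigma_j^+}{|x|^2}+\frac{\lambda_j^+}{|x-a_j|^2}
+\frac{8M}{R\,|x|^2}\quad\text{in }A_j\setminus\{a_j\}.
$$
Multiply by $v^2$, integrate, apply \eqref{eq:hardy} to each of the three terms,
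and use \eqref{eq:masses}.
\end{pf}

\section{Positivity of the quadratic form}\label{sec:proof}

\begin{pfn}{Theorems \ref{t:main} and \ref{t:quant}}
Relabelling masses and poles together does not change $V$, so we may assume
$\lambda_1\leq\dots\leq\lambda_k$.

\medskip\noindent
{\bf Step 1 (Sufficiency).}\quad Let $a_i=R^{3i}e$ and
$u\in C^\infty_{\rm c}(\R^N\setminus\{0\})$. Splitting $u$ by Lemma \ref{l:split}
and applying Lemma \ref{l:two} to each piece, we get
\begin{align*}
\int_{\R^N}Vu^2\,dx=\sum_j\int_{\R^N}Vu_j^2\,dx
&\leq\frac1H\Big(\Lambda+\frac{8M}{R}\Big)\sum_j\|u_j\|^2\\
&\leq\frac1H\Big(\Lambda+\frac{8M}{R}\Big)\Big(1+\frac{\pi^2}{4H\log^2R}\Big)\|u\|^2.
\end{align*}
By density this holds for all $u\in\Di$, which is Theorem \ref{t:quant}$(i)$. The
lower bound there tends to $1-\Lambda/H$ as $R\to\infty$. Under \eqref{eq:cond} it
is therefore positive for large $R$.

\medskip\noindent
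{\bf Step 2 (Necessity).}\quad Let the poles be arbitrary. Take
$\phi\in C^\infty_{\rm c}(\R^N\setminus\{0\})$, $b\in\R^N$, and $\rho>0$. Testing
$Q$ with $\rho^{-(N-2)/2}\phi((x-b)/\rho)$ gives
\begin{equation}\label{eq:test}
\mu(V)\|\phi\|^2\leq\|\phi\|^2-\sum_{i=1}^k\lambda_i
\int_{\R^N}\frac{\phi^2(y)}{|y-z_i|^2}\,dy,\qquad z_i=\frac{a_i-b}{\rho}.
\end{equation}
Since $\phi$ has compact support in $\R^N\setminus\{0\}$, the $i$-th integral tends
to $I:=\int_{\R^N}|y|^{-2}\phi^2\,dy$ as $z_i\to0$, and to $0$ as $|z_i|\to\infty$.
So the sum in \eqref{eq:test} tends
\begin{itemize}
\item[-] to $0$, if $b$ is not a pole and $\rho\to0$;
\item[-] to $\lambda_jI$, if $b=a_j$ and $\rho\to0$;
\item[-] to $(\lambda_1+\dots+\lambda_k)I$, if $b=0$ and $\rho\to\infty$.
\end{itemize}
One of these limits is $\Lambda I$. Hence
$\mu(V)\|\phi\|^2\leq\|\phi\|^2-\Lambda I$ for every $\phi$. By density and the
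optimality of $H$, the supremum of $I/\|\phi\|^2$ is $1/H$. As $\Lambda\geq0$, we
obtain $\mu(V)\leq1-\Lambda/H$, which is Theorem \ref{t:quant}$(ii)$. In
particular, $\mu(V)>0$ forces $\Lambda<H$, that is, \eqref{eq:cond}.
\end{pfn}

\begin{remark}
The order of the masses along the half-line matters. Let them be listed in any
order, with $a_i=R^{3i}e$, and fix $1\leq j\leq k$. Taking $b=0$ and
$\rho=R^{3j+1}$ in \eqref{eq:test}, we have $z_i\to0$ for $i\leq j$ and
$|z_i|\to\infty$ for $i>j$ as $R\to\infty$. Arguing as in Step~2,
$$
\limsup_{R\to\infty}\mu(V)\leq1-\frac{(\lambda_1+\dots+\lambda_j)^+}{H}.
$$
Thus positivity fails for large $R$ whenever a partial sum exceeds $H$. Under
\eqref{eq:cond}, the increasing order prevents this from happening.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDE} R. Bosi, J. Dolbeault, M. J. Esteban, {\it Estimates for the optimal
constants in multipolar Hardy inequalities for Schr\"odinger and Dirac operators},
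Commun. Pure Appl. Anal. 7 (2008), 533--562.

\bibitem{CZ} C. Cazacu, E. Zuazua, {\it Improved multipolar Hardy inequalities},
in: Studies in Phase Space Analysis with Applications to PDEs, Birkh\"auser, 2013.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, {\it Schr\"odinger
Operators with Application to Quantum Mechanics and Global Geometry}, Springer,
1987.

\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, {\it Optimal Hardy weight for
second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal.
266 (2014), 4422--4489.

\bibitem{FMT} V. Felli, E. M. Marchini, S. Terracini, {\it On Schr\"odinger
operators with multipolar inverse-square potentials}, J. Funct. Anal. 250 (2007),
265--316; arXiv:math/0602209.

\bibitem{FMT2} V. Felli, E. M. Marchini, S. Terracini, {\it On Schr\"odinger
operators with multisingular inverse-square anisotropic potentials}, Indiana Univ.
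Math. J. 58 (2009), 617--676.

\bibitem{FMO} V. Felli, D. Mukherjee, R. Ognibene, {\it On fractional
multi-singular Schr\"odinger operators: positivity and localization of binding},
J. Funct. Anal. 278 (2020), 108389.

\bibitem{FT} V. Felli, S. Terracini, {\it Elliptic equations with multi-singular
inverse-square potentials and critical nonlinearity}, Comm. Partial Differential
Equations 31 (2006), 469--495.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, {\it Inequalities},
2nd ed., Cambridge University Press, 1952.

\bibitem{HY} X. Huang, D. Ye, {\it First order Hardy inequalities revisited},
arXiv:2109.05471.

\bibitem{Pinchover} Y. Pinchover, {\it On the localization of binding for
Schr\"odinger operators and its extension to elliptic operators}, J. Anal. Math. 66
(1995), 57--83.

\bibitem{Sigal} I. M. Sigal, {\it Geometric methods in the quantum many-body
problem. Nonexistence of very negative ions}, Comm. Math. Phys. 85 (1982),
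309--324.

\bibitem{Simon} B. Simon, {\it Brownian motion, $L^p$ properties of Schr\"odinger
operators and the localization of binding}, J. Funct. Anal. 35 (1980), 215--229.

\bibitem{VZ} S. A. Vugal'ter, G. M. Zhislin, {\it The symmetry and Efimov's effect
in systems of three quantum particles}, Comm. Math. Phys. 87 (1982), 89--103.

\end{thebibliography}

\end{document}
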